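\documentclass[epj]{webofc}
\usepackage[varg]{txfonts}
\begin{document}
\title{Prompt atmospheric neutrino flux from fixed target and central collider cross sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{%
We show that the charm production moment in the prompt atmospheric neutrino flux is the geometric mean of two measurable cross sections, one at fixed target energies and one at central rapidity at the LHC, times a coefficient $\rho$. In the gluon channel, the gluon distribution and the factorization scale cancel to all orders. At leading order $1.48<\rho<1.56$ for any coupling and charm mass, and the upper value remains a bound for a class of radiative and hadronization corrections. We also bound the spread of collinear, dipole and $k_T$ factorization models normalized to the same forward cross section by $\pm17\%$, under stated conditions that allow saturation and nuclear effects. The $\nu_\mu+\bar\nu_\mu$ flux from $D^0$ and $D^\pm$ at 10 TeV is $(1.5\pm0.3)\times10^{-16}\,({\rm GeV\,cm^2\,s\,sr})^{-1}$ before shadowing. This error does not include the next-to-leading order term of $\rho$, which we have not computed.
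}
\maketitle

\section{Introduction}
\label{intro}
The latest IceCube search for prompt atmospheric neutrinos gives an upper limit of $4\times10^{-16}\,({\rm GeV\,cm^2\,s\,sr})^{-1}$ at 10 TeV, and the predictions compared in that analysis differ by almost a factor of ten \cite{icecube}. The main unknown is the forward production of charm. In refs.~\cite{jeong,bejkrss} it was evaluated with next-to-leading order (NLO) perturbative QCD, the dipole model and $k_T$ factorization. The flux was found to depend on the framework, on the QCD scales, and on a nuclear correction of $10\%-50\%$.

LHCb data have been used to constrain the small-$x$ gluon \cite{grrst,prosa}, but scale variation is still the dominant QCD uncertainty \cite{prosa}. The most recent calculation \cite{grt} uses the color glass condensate at leading order (LO), with $K$ factors fitted to LHCb. All of these evaluations need a gluon distribution for the projectile and a model of fragmentation. The flux was analyzed in terms of moments of these inputs in ref.~\cite{ogs}, and the relevant collider kinematics was mapped in ref.~\cite{bai}.

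In this work, we eliminate these inputs. Forward production involves one gluon at large $x$ and one at small $x$. Production at low energy involves two gluons of the first kind, and central production at the LHC involves two of the second kind. We turn this observation into an identity, compute its coefficient at LO, and bound a class of corrections. We then bound the dependence on the model of the target. The idea of a geometric mean goes back to Regge factorization \cite{regge}. To our knowledge, the relation and the bounds below have not been given before. All numbers follow from closed formulas and rounded published inputs.

\section{QCD models for forward charm production}
\label{sec-models}

\subsection{Perturbative QCD}
\label{sec-pqcd}
For a charmed hadron with transverse mass $m_T$ and rapidity $y$, let $\xi_{1,2}=m_Te^{\pm y}/\sqrt s$. We write $\sigma(\xi_1,\xi_2)=d\sigma/dy\,dp_T^2$ for the average of particle and antiparticle, and keep $p_T$ fixed until section \ref{sec-data}. In the target frame, a hadron of energy $E_h\gg m_T$ from a nucleon of energy $E$ has $\xi_1=E_h/E$ and $\xi_2=m_T^2/(2m_pE_h)$. For a nucleon flux $\phi_N\propto E^{-\gamma-1}$, the production rate is therefore proportional to $\phi_N(E_h)$ times
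\begin{equation}
S(\xi_2)=\int\frac{d\xi_1}{\xi_1}\,\xi_1^{\gamma}\,\sigma(\xi_1,\xi_2)\ .
\end{equation}
We compare it with
\begin{equation}
F(n)=\int\frac{ds}{s}\Bigl(\frac{m_T^2}{s}\Bigr)^{n}\frac{d\sigma}{dp_T^2}\ ,\qquad L(\xi)=\sigma(\xi,\xi)\ .
\end{equation}
For $\gamma=1.7$, $F(\gamma)$ is dominated by fixed target energies. $L(\xi)$ is the cross section at $y=0$ and $\sqrt s=m_T/\xi$.

We make two physical assumptions. First, production is by gluon fusion in leading power collinear factorization. Second, hadronization is invariant under boosts along the beam and under $y\to-y$. With $G(x)=xg(x,M_F)$, we then have at any order
\begin{equation}
\sigma(\xi_1,\xi_2)=\int d\mu(z_1,z_2)\,G(\xi_1/z_1)\,G(\xi_2/z_2)\ ,
\label{eq:fact}
\end{equation}
where the kernel $d\mu$ is symmetric and independent of $\xi_{1,2}$. Define
\begin{equation}
\tilde G(n)=\int\frac{dx}{x}\,x^nG(x)\ ,\qquad C(n_1,n_2)=\int d\mu\,z_1^{n_1}z_2^{n_2}\ .
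\end{equation}
The double Mellin transform of eq.~(\ref{eq:fact}) is $\tilde G(n_1)\tilde G(n_2)C(n_1,n_2)$. The change of variables $(\ln s,y)\to(\ln\xi_1,\ln\xi_2)$ has unit Jacobian, and $\xi_1\xi_2=m_T^2/s$. Hence $F(n)=\tilde G(n)^2C(n,n)$, while the Mellin transform of $S$ is $\tilde S(n)=\tilde G(\gamma)\tilde G(n)C(\gamma,n)$. Eliminating $\tilde G$ gives
\begin{equation}
\tilde S(n)^2=\rho(\gamma,n)^2\,F(\gamma)F(n)\ ,\qquad
\rho(\gamma,n)=\frac{C(\gamma,n)}{\sqrt{C(\gamma,\gamma)\,C(n,n)}}\ ,
\label{eq:exact}
\end{equation}
wherever the moments converge. This holds for any gluon distribution.

A local form is more practical. If $G(x)=ax^{-\lambda}$ at small $x$, eq.~(\ref{eq:fact}) gives $S(\xi)=\tilde G(\gamma)G(\xi)C(\gamma,\lambda)$ and $L(\xi)=G(\xi)^2C(\lambda,\lambda)$. Therefore
\begin{equation}
S(\xi)=\rho\,\sqrt{F(\gamma)\,L(\xi)}\ ,\qquad \rho\equiv\rho(\gamma,\lambda)\ .
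\label{eq:main}
\end{equation}
This is our main relation. The exponent is also measurable, since $L\propto s^\lambda$. In all numbers below, $\gamma=1.7$, $\lambda=0.3$ and $\delta\equiv\gamma-\lambda=1.4$.

The coefficient $\rho$ is unchanged under
\begin{equation}
C(n_1,n_2)\to c\,e(n_1)\,e(n_2)\,C(n_1,n_2)
\label{eq:inv}
\end{equation}
for any positive $c$ and $e(n)$. Changes of factorization scale or scheme in the gluon channel have this form to all orders. So does any radiation that involves one beam only, and any $K$ factor that depends only on $p_T$.

At LO, $z_1=z$ and $z_2=\bar z=1-z$. With $u=z\bar z$ one has $\hat s=m_T^2/u$, and the $gg\to c\bar c$ cross section \cite{nde} becomes
\begin{equation}
d\mu=\frac{\pi\alpha_s^2}{6m_T^4}\Bigl(1-\frac94u\Bigr)(1-bu)\,dz\ ,\qquad b=2-4\eta(1-\eta)\ ,\qquad \eta=\frac{m_c^2}{m_T^2}\ ,
\label{eq:born}
\end{equation}
where $m_T$ refers to the quark. The prefactor cancels in $\rho$, so the charm mass and $p_T$ enter only through $1\le b\le2$. Without the prefactor, the moments are
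\begin{equation}
C_0(n_1,n_2;b)=B_1-\Bigl(\frac94+b\Bigr)B_2+\frac{9b}{4}B_3\ ,\qquad B_j=B(n_1+j,n_2+j)\ ,
\end{equation}
with the Euler beta function $B$. The three values needed are
\begin{align}
C_0(\gamma,\lambda)&=0.13982\,(1-0.1578\,b)\ ,\nonumber\\
C_0(\gamma,\gamma)&=0.02811\,(1-0.2025\,b)\ ,\\
C_0(\lambda,\lambda)&=0.33452\,(1-0.1636\,b)\ .\nonumber
\end{align}
The first slope is smaller than the other two, so the LO coefficient $\rho_0(b)$ increases with $b$. Thus
\begin{equation}
1.487=\rho_0(1)\le\rho_0(b)\le\rho_0(2)=1.560\ .
\label{eq:rho}
\end{equation}

The error of the power law approximation can be written exactly. For $G(x)=ax^{-\lambda}e^{\epsilon(x)}$, the right-hand side of eq.~(\ref{eq:main}) is multiplied by
\begin{equation}
\bigl\langle e^{\epsilon(\xi/z_2)}\bigr\rangle_{\gamma\lambda}\Big/\bigl\langle e^{\epsilon(\xi/z_1)+\epsilon(\xi/z_2)}\bigr\rangle_{\lambda\lambda}^{1/2}\ ,
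\label{eq:eps}
\end{equation}
where $\langle\cdot\rangle_{n_1n_2}$ is the average with weight $z_1^{n_1}z_2^{n_2}d\mu$. Suppose that $|\epsilon|\le\epsilon_0$ for $\xi\le x\le100\xi$, and that $\epsilon\le\epsilon_0$ at larger $x$. Since $\int_0^{0.01}z^\lambda dz<0.00194$, the region $x>100\xi$ carries less than $2.1\%$ and $1.8\%$ of the two LO weights. The factor (\ref{eq:eps}) then lies between $0.97\,e^{-2\epsilon_0}$ and $1.01\,e^{2\epsilon_0}$.

\subsection{Higher orders and hadronization}
\label{sec-ho}
Only corrections that correlate the two beams can change $\rho$. Consider the class
\begin{equation}
C(n_1,n_2)=\int d\nu(\omega)\,e_\omega(n_1)\,e_\omega(n_2)\,C_0(n_1,n_2;b_\omega)\ ,
\label{eq:class}
\end{equation}
with a positive measure $d\nu$, positive functions $e_\omega$ and $1\le b_\omega\le2$. Here $\omega$ is any variable shared by the two beams.

This class contains every hadronization model that preserves rapidity. In that case $\omega$ is the transverse momentum of the quark, and $d\nu$ contains an arbitrary probability for it to give the observed hadron. Both $\xi_i$ are multiplied by $m_T^h/m_T^c$, so $e_\omega(n)=(m_T^h/m_T^c)^n$. Scales that depend on $\omega$ are included through the evolution factor in $e_\omega$.

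To bound $\rho$, average over $\omega$ with weight $d\nu\,e_\omega(\lambda)^2C_0(\lambda,\lambda;b_\omega)$. Then
\begin{equation}
\rho=\frac{\langle\rho_0(b_\omega)\,r_\omega\rangle}{\langle r_\omega^2\rangle^{1/2}}\ ,\qquad
r_\omega=\frac{e_\omega(\gamma)}{e_\omega(\lambda)}\sqrt{\frac{C_0(\gamma,\gamma;b_\omega)}{C_0(\lambda,\lambda;b_\omega)}}\ .
\end{equation}
The Cauchy--Schwarz inequality gives $\langle r\rangle\le\langle r^2\rangle^{1/2}$. For the other direction, let $r_0\le r_\omega\le\kappa r_0$. Averaging $(r-r_0)(\kappa r_0-r)\ge0$ gives
\[
(1+\kappa)r_0\langle r\rangle\ge\langle r^2\rangle+\kappa r_0^2\ge2\sqrt\kappa\,r_0\langle r^2\rangle^{1/2},
\]
which is the P\'olya--Szeg\H{o} inequality. With eq.~(\ref{eq:rho}), we obtain
\begin{equation}
1.48\,\frac{2\sqrt\kappa}{1+\kappa}\le\rho\le1.56\ .
\label{eq:bound}
\end{equation}
The upper bound holds however large the corrections are. A spread of a factor $\kappa=2$ weakens the lower bound by only $6\%$.

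As an illustration, take the soft gluon factor known from color singlet rapidity distributions \cite{soft}, with the gluon color charge,
\begin{equation}
\exp\Bigl\{\frac{3\alpha_s}{2\pi}\bigl[\ell(n_1)+\ell(n_2)\bigr]^2\Bigr\}\ ,\qquad \ell(n)=\psi(n+1)+\gamma_E\ .
\label{eq:soft}
\end{equation}
It is a Gaussian average of $e^{\omega\ell(n_1)}e^{\omega\ell(n_2)}$, so it belongs to the class (\ref{eq:class}). For $\alpha_s=0.3$ it multiplies $F$ by 2.9 and $S$ by 1.6. It multiplies $\rho$ only by $\exp\{-3\alpha_s[\ell(\gamma)-\ell(\lambda)]^2/2\pi\}=0.87$. This indicates the possible size of the radiative correction, but it is not a calculation of it. We have not shown that the full NLO correction belongs to the class (\ref{eq:class}).

A rapidity shift $\Delta y$ in hadronization lies outside the class, but can be treated exactly if it is symmetric and independent of the other variables. It multiplies $C(n_1,n_2)$ by $\langle e^{(n_1-n_2)\Delta y}\rangle$, and hence $\rho$ by $\langle\cosh(\delta\,\Delta y)\rangle$. There is no term linear in $\Delta y$. The factor is 1.09 for a Gaussian of width 0.3, and 1.28 for a width of 0.5.

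\subsection{Dipole model and $k_T$ factorization}
\label{sec-dipole}
We now allow the target to be saturated or nuclear, and work at LO on the projectile side. Let $\sigma_g(z,E_g)$ be the cross section per unit $z$ for a collinear gluon of energy $E_g$ to produce a charm quark of energy $E_c=zE_g$, integrated over transverse momenta. The spectrum $Y=x\,d\sigma/dx$ in $x=E_c/E$ and its moment are
\begin{equation}
Y(x,E_c)=\int_0^1dz\,G(x/z)\,\sigma_g(z,E_c/z)\ ,\qquad
S(E_c)=\tilde G(\gamma)\int_0^1dz\,z^\gamma\sigma_g(z,E_c/z)\ .
\end{equation}
Collider data have small $x$, where we again take $G\propto x^{-\lambda}$. Then
\begin{equation}
S(E_c)={\cal R}\,\frac{\tilde G(\gamma)}{G(x)}\,Y(x,E_c)\ ,\qquad
{\cal R}=\frac{\int dz\,z^\gamma\sigma_g(z,E_c/z)}{\int dz\,z^\lambda\sigma_g(z,E_c/z)}\ .
\label{eq:hybrid}
\end{equation}
Once $Y$ is measured, the target model enters only through ${\cal R}$. We impose two conditions.
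\begin{itemize}
\item[(a)] $\sigma_g=w(z)\,q(z,E_g)$ with $w=(1-2u)(1-9u/4)$, where $q\ge0$ is symmetric about $z=1/2$ and nondecreasing for $z<1/2$.
\item[(b)] $\lambda_-\le\partial\ln\sigma_g/\partial\ln E_g\le\lambda$ for some $\lambda_-\ge0$.
\end{itemize}
Condition (b) is an assumption on the growth with energy. Condition (a) is derived below for the three frameworks. Together they imply
\begin{equation}
2^{-\delta}\le{\cal R}\le{\cal R}_+=\frac{I(\gamma-\lambda_-)}{I(\lambda-\lambda_-)}\ ,
\label{eq:R}
\end{equation}
where
\[
I(n)=\int_0^1z^nw\,dz=\frac1{n+1}-\frac{17/4}{(n+2)(n+3)}+\frac{9}{(n+3)(n+4)(n+5)}\ .
\]

For the upper bound, note that $p(z)=z^\gamma-{\cal R}_+z^\lambda$ has the sign of $z-z_*$, where $z_*={\cal R}_+^{1/\delta}$. By (b), $\sigma_g(z,E_c/z)\le(z_*/z)^{\lambda_-}\sigma_g(z,E_c/z_*)$ for $z>z_*$, and the inequality is reversed for $z<z_*$. Hence
\begin{equation}
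\int_0^1p(z)\,\sigma_g(z,E_c/z)\,dz\le z_*^{\lambda_-}\int_0^{1/2}\chi(z)\,w(z)\,q(z,E_c/z_*)\,dz\ ,
\end{equation}
with $\chi(z)=z^{-\lambda_-}p(z)+\bar z^{-\lambda_-}p(\bar z)$. The function $\chi$ decreases on $(0,1/2)$, because $z^{\gamma-\lambda_-}$ is convex and $z^{\lambda-\lambda_-}$ is concave. Also $\int_0^{1/2}\chi w\,dz=0$ by the definition of ${\cal R}_+$. If $z_0$ is the zero of $\chi$, the last integral equals $\int\chi w\,[q(z)-q(z_0)]\,dz\le0$. Thus ${\cal R}\le{\cal R}_+$.

For the lower bound, the same comparison with $z_*=1/2$ and the upper slope $\lambda$ gives
\begin{equation}
\int_0^1(z^\gamma-2^{-\delta}z^\lambda)\,\sigma_g(z,E_c/z)\,dz\ge2^{-\lambda}\int_0^1(z^\delta-2^{-\delta})\,\sigma_g(z,2E_c)\,dz\ge0\ .
\end{equation}
The last step is Jensen's inequality, since the mean of $z$ is $1/2$. Neither bound can be improved under (a) and (b). The upper one is reached for $q\propto E_g^{\lambda_-}$, and the lower one is approached when $q$ concentrates at $z=1/2$.

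We now check (a). In the LO collinear case, eq.~(\ref{eq:born}) is multiplied by the target gluon distribution at $x_2=m_T^2/(2m_pE_gu)$. If that distribution is nonincreasing in $x_2$, it is nondecreasing in $u$. So is $(1-bu)/(1-2u)$, and (a) follows.

In the dipole model \cite{dipole,bejkrss}, with $x_2$ fixed by $E_g$ and $P=z^2+\bar z^2$,
\begin{equation}
\sigma_g\propto P\,A_1(z)+A_0(z)\ ,\qquad A_i(z)=9H_i(z^2)+9H_i(\bar z^2)-H_i(1)\ .
\end{equation}
Here $H_i(t)=m_c^2\int d^2r\,K_i^2(m_cr)\,\sigma_d(\sqrt t\,r)$, and $\sigma_d$ is the color singlet dipole cross section. Suppose that $H_i$ is concave and nondecreasing, with $H_i(0)=0$. On $[0,1]$ it is then a positive superposition of the functions $\min(t,c)$ with $0<c\le1$.

For one such function, and $z<1/2$, consider $A/(9P-1)$. Where $\bar z^2\le c$, it equals $1+(1-c)/(9P-1)$. Where $\bar z^2>c$, it equals $[9\min(z^2,c)+8c]/(9P-1)$. Both expressions are positive and nondecreasing in $z$, because $P$ decreases, and they join continuously. Since $w=P(9P-1)/8$, condition (a) follows.

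The $H_i$ have the required form whenever $\sigma_d$ vanishes at $r=0$ and is concave and nondecreasing in $r^2$. This property is preserved by the Glauber--Gribov formula $\sigma_d^A=2\int d^2b\,[1-\exp(-AT_A\sigma_d/2)]$.

They also have this form in $k_T$ factorization, again with $x_2$ fixed by $E_g$. There $\sigma_d(r)=\int d^2k\,f(k)\,[1-J_0(kr)]$, and the unintegrated distribution $f\ge0$ is arbitrary. The contribution of one value of $k$ is, with $Q^2=tk^2$ and $\bar\alpha=1-\alpha$,
\begin{equation}
H_0=\pi\int_0^1d\alpha\,\frac{\alpha\bar\alpha\,Q^2}{m_c^2+\alpha\bar\alpha Q^2}\ ,\qquad
H_1=\pi\int_0^1d\alpha\,\frac{(\frac12-\alpha\bar\alpha)\,Q^2}{m_c^2+\alpha\bar\alpha Q^2}\ .
\end{equation}
The first formula follows from the Fourier transform of $K_0$ and a Feynman parameter. The second follows from the first by integrating $\nabla^2K_0^2=2m_c^2(K_0^2+K_1^2)$ by parts. Both are concave and increasing in $t$, whether $f$ evolves linearly or nonlinearly. If $x_2$ also depends on the transverse momenta of the pair, as in refs.~\cite{bejkrss,grt}, our proof gives only the lower bound, which needs (b) and the symmetry $z\leftrightarrow\bar z$.

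Numerically, eq.~(\ref{eq:R}) reads
\begin{equation}
0.378<{\cal R}<0.536\quad(\lambda_-=0)\ ,\qquad 0.378<{\cal R}<0.472\quad(\lambda_-=0.2)\ .
\end{equation}
All such target models, with the same projectile and the same forward cross section, therefore give the same moment within $\pm17\%$ or $\pm11\%$. A weak dependence on nonlinear effects after normalization to LHCb was found numerically for one model in ref.~\cite{grt}. Equation (\ref{eq:R}) bounds it for the whole class.

The projectile factor in eq.~(\ref{eq:hybrid}) cancels between two targets or two energies at the same $x$. Measured ratios of $Y$ can thus carry the normalization (\ref{eq:main}) to a nuclear target, and to the range $E_h\sim10^5-10^6$ GeV covered by LHCb, up to a ratio of two values of ${\cal R}$. This statement is unchanged by hadronization that preserves the quark velocity, which only rescales $x$ and $E_c$.

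\subsection{Total and central cross sections}
\label{sec-data}
From now on $S$ is integrated over $p_T$. Let $\sigma_D(s)$ be the total cross section for $D^0+D^+$, averaged with the antiparticles, and let $L_c$ be its $d\sigma/dy$ at $y=0$ and collider energy $\sqrt{s_c}$. Using $L\propto\xi^{-2\lambda}$ in eq.~(\ref{eq:main}), we find
\begin{equation}
S(E_h)=\rho\,\Omega\,\Bigl(\frac{2m_pE_h}{\sqrt{s_c}}\Bigr)^{\lambda}\Bigl[f_{gg}\,F_0\,\langle m_T^{2\delta}\rangle\,L_c\Bigr]^{1/2},\qquad
F_0=\int\frac{ds}{s}\,s^{-\gamma}\sigma_D(s)\ .
\label{eq:use}
\end{equation}
Here $\rho$ is averaged over $p_T$, and $\langle m_T^{2\delta}\rangle$ is taken over the $p_T$ spectrum of the events in $F_0$. The overlap is $\Omega=\int dp_T^2\sqrt{P_FP_L}\le1$, where $P_F$ is that spectrum weighted by $m_T^{2\delta}$, $P_L$ is the collider spectrum, and both are normalized to one. The gluon fusion fraction $f_{gg}=0.8\pm0.1$ removes $q\bar q$ annihilation at low energy (see ref.~\cite{lw}). We neglect that channel at small $x$.

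ALICE finds $L_c\simeq0.63$ mb at 5.02 TeV \cite{alice5} and $1.12$ mb at 13 TeV \cite{alice13}, with errors of about $10\%$. Their ratio gives $\lambda=0.30$, and we assign it an error of 0.05. We use the value at 5.02 TeV, with $P_L\propto(1+p_T^2/p_0^2)^{-3}$. The choice $p_0=2.62$ GeV reproduces the measured $\langle p_T\rangle=\pi p_0/4\simeq2.06$ GeV.

The fixed target results of E769, NA27, E743 and HERA-B \cite{lw,herab} are $\sigma_D\simeq9$, 15, 24 and 34 $\mu$b at $\sqrt s=21.7$, 27.4, 38.8 and 41.6 GeV. We describe them by
\begin{equation}
\sigma_D=\sigma_0\,(s/s_0)^{a}\bigl(1-\sqrt{s_0/s}\bigr)^{k}\ ,\qquad
F_0=2\sigma_0\,s_0^{-\gamma}B(2\gamma-2a,k+1)\ ,
\end{equation}
with the threshold $\sqrt{s_0}=5.1$ GeV. For $\sigma_0=5.7\ \mu$b and $(a,k)=(0.6,5.4)$, the curve gives 7.6, 14.1, 30.4 and 34.9 $\mu$b at these energies, and
\begin{equation}
F_0=6.9\times10^{-4}\ \mu{\rm b\,GeV}^{-3.4}\ .
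\end{equation}
The shapes $(0.5,7)$ and $(0.7,4)$, with the same value at 27.4 GeV, give 6.1 and 8.0 in the same units. Allowing also for the normalization, we assign $\pm25\%$ to $F_0$. About half of $F_0$ comes from energies below the first data point, so this error depends on the parameterization. We do not use the SVD-2 result at 11.5 GeV \cite{svd}, which is an order of magnitude above the curve and would raise $F_0$ substantially if confirmed.

For the low energy spectrum we take $d\sigma/dp_T^2\propto m_T^{-12}$ with $m_D=1.867$ GeV. This has $\langle p_T^2\rangle=0.87$ GeV$^2$, close to the fixed target values \cite{lw}. It gives $\langle m_T^{2\delta}\rangle=(5/3.6)\,m_D^{2.8}=7.98$ GeV$^{2.8}$ and, with $v=m_D^2/p_0^2$,
\begin{equation}
\Omega=\frac{\sqrt{7.2\,v}}{2.8}\;{}_2F_1\bigl(\tfrac32,1;3.8;1-v\bigr)=0.86\ .
\end{equation}
With $\rho=1.52$, eq.~(\ref{eq:use}) gives
\begin{equation}
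S(E_h)=3.2\ \mu{\rm b}\times(E_h/10\ {\rm TeV})^{0.3}\ .
\end{equation}

\section{Prompt atmospheric neutrino flux}
\subsection{Cosmic ray flux and decays}
We evaluate the flux at 10 TeV, where IceCube quotes its limit and where the ALICE data probe the relevant values of $\xi_2$. The parent nucleons are well below the knee, and we use $\phi_N=1.7\,(E/{\rm GeV})^{-2.7}\,({\rm GeV\,cm^2\,s\,sr})^{-1}$ as in ref.~\cite{jeong}. Charmed hadrons decay before they interact, so the low energy $Z$-moment solution \cite{lipari} applies:
\begin{equation}
\phi_{\nu_\mu+\bar\nu_\mu}(E)=\frac{2AR_A\,S(E)}{\sigma_{\rm air}\,(1-Z_{NN})}\;{\cal B}\,\langle x_\nu^{\delta}\rangle\,\phi_N(E)\ .
\label{eq:flux}
\end{equation}
Here $x_\nu=E_\nu/E_h$ and $R_A$ is the nuclear correction. We fix $A=14.5$, $\sigma_{\rm air}=350$ mb and $Z_{NN}=0.26$.

Semileptonic branching fractions of $6.5\%$ for $D^0$ and $16.1\%$ for $D^+$, weighted $0.71:0.29$, give ${\cal B}=0.093$. We use a three-body decay with an effective hadronic mass $m_X=0.65$ GeV \cite{bugaev}. The rest frame spectrum in $\zeta=2E_\nu/m_D$ is then proportional to $\zeta^2(\zeta_0-\zeta)^2/(1-\zeta)$, with $\zeta_0=1-m_X^2/m_D^2$. It gives $\langle x_\nu^\delta\rangle=\langle\zeta^\delta\rangle/(1+\delta)=0.16$.

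\subsection{Prompt muon neutrino flux}
The flux from $D^0$, $D^+$ and their antiparticles is
\begin{equation}
\phi_{\nu_\mu+\bar\nu_\mu}(10\ {\rm TeV})=(1.5\pm0.3)\,R_A\times10^{-16}\ ({\rm GeV\,cm^2\,s\,sr})^{-1}\ .
\label{eq:result}
\end{equation}
The error is the quadratic sum of the entries in table \ref{tab-err}. The cosmic ray flux and the atmospheric and decay inputs are held fixed. There is no entry for the gluon distribution, the scales or the coupling, since they do not appear in eq.~(\ref{eq:use}). The two largest entries can be reduced by measuring $D$ production at $\sqrt s\simeq10-20$ GeV.

\begin{table}
\centering
\caption{Input uncertainties and their approximate effect on the flux at 10 TeV.}
\label{tab-err}
\begin{tabular}{lll}
\hline
Input & Range & Effect \\\hline
$F_0$ & $\pm25\%$ & $13\%$ \\
Low energy $\langle p_T^2\rangle$ & $\pm0.2$ GeV$^2$ & $10\%$ \\
$f_{gg}$ & $\pm0.1$ & $6\%$ \\
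$L_c$ & $\pm10\%$ & $5\%$ \\
$\lambda$ & $\pm0.05$ & $5\%$ \\
LO $\rho$ (any $m_c$ and $p_T$) & $1.48-1.56$ & $3\%$ \\\hline
\end{tabular}
\end{table}

The $D_s$ and $\Lambda_c$ add about $20\%$ if their relative yields are those measured at the LHC \cite{alice13}. The nuclear reduction in the NLO and dipole calculations of ref.~\cite{jeong} is $10\%-30\%$ at higher energies. These two effects largely compensate. The resulting flux is close to that of SIBYLL 2.3c, which is a factor 2.59 below the IceCube limit \cite{icecube,grt}.

We can also apply the upper bound (\ref{eq:bound}) with $\Omega\le1$. For all corrections in the class (\ref{eq:class}), the central inputs give a flux of at most about $1.7\,R_A$ in the units of eq.~(\ref{eq:result}). Setting $R_A=1$, adding $D_s$ and $\Lambda_c$, and raising the result by its input error gives 2.5. This is still below the IceCube limit of 4, read as the $\nu+\bar\nu$ flux of one flavor.

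\section{Summary}
We have expressed the charm moment of the prompt flux through two measurable cross sections, $S=\rho\sqrt{FL}$. The gluon distribution and the factorization scale cancel to all orders in the gluon channel. At LO the coefficient is fixed to $\pm3\%$ for any coupling and charm mass, and $\rho\le1.56$ throughout the class (\ref{eq:class}), which includes arbitrary hadronization at fixed rapidity. Under conditions (a) and (b), the choice among the collinear, dipole and $k_T$ descriptions of the target, with or without saturation and nuclear effects, changes the moment by at most $\pm17\%$ at a fixed forward cross section.

With present data, the flux at 10 TeV has an input error of about $20\%$, compared with almost a factor of ten between existing predictions. This is not a complete theoretical error. It omits the NLO term of $\rho$ and rapidity shifts in hadronization, for which section \ref{sec-ho} gives only indicative sizes of $10\%-30\%$. It also assumes that leading power factorization holds down to $\sqrt s\sim10$ GeV and that intrinsic charm is negligible. The next step is to compute the three moments of the NLO partonic cross section that enter $\rho$, which requires no parton distributions.

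\end{document}
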